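# Density Forecasts in Panel Data Models with an Unknown Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a panel with many individuals and a fixed number $T$ of periods, in which each individual draws its errors from its own unrestricted distribution. This paper constructs a single Bayesian density forecast with the following property. Suppose a forecaster who knew the likelihood could reach the oracle forecast from $k$ periods. Then the proposed forecast, which does not use the likelihood, converges to the oracle in total variation whenever $T\ge 2k+1$, given an integrability condition and a root-$N$ estimator of the common coefficients. No forecast has this property for $T\le 2k$. With $2k+2$ periods the distribution of individual heterogeneity is identified against every exchangeable alternative, and this number is also sharp. Under tail conditions on the individual effects, heterogeneous locations and scales have $k=2$ whatever the shock distribution. Five periods therefore suffice in heteroskedastic dynamic panels with unknown shocks. For bounded effects and a nonparametric class of smooth shocks, the convergence is polynomial in $N$ and also holds for the log predictive score.

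## 1 Introduction

A short history says little about one firm or household, so panel forecasts borrow information from the cross-section. A standard specification is

$$y_{it}=\beta y_{i,t-1}+\lambda_i+\sigma_i v_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T+1,\tag{1}$$

where $\lambda_i$ and $\sigma_i$ are unobserved and the shocks $v_{it}$ are i.i.d. The benchmark is the oracle, which knows $\beta$, the shock distribution and the distribution of $(\lambda_i,\sigma_i)$. Liu (2023) places a nonparametric prior on the last of these. She proves that the resulting density forecast converges to the oracle when the shocks are Gaussian and $\sigma_i$ is constant. The heteroskedastic case is left open there, and forecasts under non-Gaussian shocks are studied only by simulation.

Both gaps point to a more basic question: does the forecaster need to know the likelihood at all? The cross-section reveals the joint law of $T$ periods, whereas the oracle uses the joint law of $T+1$. A specified likelihood is what normally supplies the missing period. Without one, we can regress the last observation on the preceding $T-1$. The resulting forecast uses too short a history, and in general this loss does not vanish as $N\to\infty$.

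I remove the likelihood by giving each individual an arbitrary error distribution $P_i$. There are three main results.

First, whatever can be identified with a known likelihood can be identified without it. If a family of distributions has mixtures that are identified from $k$ periods, then $2k+2$ periods distinguish each such mixture from every other exchangeable law. The competing laws need not have finite-dimensional heterogeneity, satisfy a completeness condition, or even have densities. For model (1), $k=2$ for every nondegenerate shock distribution, under tail conditions on $(\lambda_i,\sigma_i)$. A parallel result lets each individual follow its own nonparametric Markov chain.

Second, one Bayesian predictor converges to the oracle for all these families simultaneously as soon as $T\ge2k+1$, and no predictor does so when $T\le2k$. The worst-case cost of not knowing the likelihood is thus exactly $k+1$ periods.

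Third, in model (1) with $T\ge5$ the same predictor has a polynomial rate when the effects are bounded and the unknown shock distribution is a normal mixture with sub-Gaussian tails. The effects $\lambda_i$ and $\sigma_i$ may depend on each other and on the initial condition.

**Related Literature.** Besides Liu (2023), forecasts that learn the distribution of individual effects are developed by Gu and Koenker (2017) and Liu, Moon and Schorfheide (2020). Recent regret results include Chen and Wu (2026), Ignatiadis and Kankanala (2026), and Song, Lee and Ng (2026). These papers take the form of the likelihood as given. Following Johns (1957), Ignatiadis, Saha, Sun and Muralidharan (2023) leave it unrestricted, as I do. Their estimator of individual means attains the risk of an average of Bayes rules based on $T-1$ observations. Theorem 8 gives conditions under which the oracle based on all $T$ observations is attainable, for the entire predictive density.

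The closest identification results are those of Vandermeulen and Scott (2019). They show that a mixture of $r$ arbitrary distributions is identified from $2r-1$ observations among mixtures of at most $r$, and from $2r$ among all finite mixtures. The numbers fall to three and four for linearly independent components. See also Allman, Matias and Rhodes (2009), Kasahara and Shimotsu (2009), and Vandermeulen and Saitenmacher (2022). Those results concern finitely many types, whereas here there may be a continuum. My lower bound uses the construction of Vandermeulen and Scott.

Hu and Schennach (2008) study continuous latent variables with three measurements, imposing injectivity conditions on every candidate model. The count $2k+1$ corresponds to their three measurements, with two of them formed from blocks of $k$ periods. Kotlarski (1967), Arellano and Bonhomme (2012), and Botosaru and Sasaki (2018) recover unknown shock distributions within additive or multiplicative models. Here the structure is required only of the true distribution, and the predictor is not told what it is.

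The proof of Theorem 2 is an infinite-dimensional form of the flat extension argument of Curto and Fialkow (1996). Certifying an identity for a random measure through its mean square goes back at least to Kingman (1972). The prior is a histogram version of the nested Dirichlet process of Rodríguez, Dunson and Gelfand (2008), and I analyze it by a variational inequality as in Zhang (2006).

Section 2 describes the model and the predictor, Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

## 2 Model

### 2.1 General Panel Data Model

Let $y_{it}\in\mathbb R^d$ satisfy

$$y_{it}=\beta'x_{i,t-1}+e_{it},\qquad e_{i1},e_{i2},\ldots\mid(c_i,P_i)\ \overset{\text{i.i.d.}}{\sim}\ P_i,\qquad (c_i,P_i)\overset{\text{i.i.d.}}{\sim}Q.\tag{2}$$

The observed vector $c_i\in\mathbb R^{d_c}$ holds initial conditions and strictly exogenous covariates. The regressor $x_{i,t-1}$ is a known function of $c_i$ and $y_{i,1:t-1}$. The data are $D_i=(c_i,y_{i,1:T})$ and $D=(D_1,\dots,D_N)$.

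I call $Q$ a *population*. It is any law on $\mathbb R^{d_c}\times\mathcal P$, where $\mathcal P$ is the space of distributions on $\mathbb R^d$ with the weak topology. True values are written $\beta_0$ and $Q_0$. By de Finetti's theorem, (2) says only that the errors form an exchangeable sequence given $c_i$.

A *likelihood* is a Borel set $\mathcal S\subset\mathcal P$, such as the set of normal distributions. To know the likelihood is to know that $P_i\in\mathcal S$.

Write $M_n(Q)$ for the law of $(c_i,e_{i,1:n})$. The norm $\|\mu\|_1=\sup_{|\psi|\le1}\int\psi\,d\mu$ is the total variation norm, which for densities is the $L_1$-norm.

The common parameter can be handled by standard methods. Differencing removes the mean of $P_i$, so instrumental variable estimators such as that of Arellano and Bond (1991) are root-$N$ consistent under their usual rank and moment conditions. I take such an estimator $\hat\beta$ as given, and state identification results in terms of the errors.

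### 2.2 Oracle and Feasible Predictors

Let $f_Q(\cdot\mid c,e_{1:T})$ be the conditional density of $e_{T+1}$ under $Q$. The oracle predictor is

$$f^{oracle}_{i,T+1}(y)=f_{Q_0}(y-\beta_0'x_{iT}\mid c_i,e_{i,1:T}).$$

Put $\hat e_{it}=y_{it}-\hat\beta'x_{i,t-1}$, and let $\Pi(\cdot\mid D)$ be the posterior obtained by treating these residuals as the errors. The feasible predictor and its average loss are

$$\hat f_{i,T+1}(y)=\int f_Q(y-\hat\beta'x_{iT}\mid c_i,\hat e_{i,1:T})\,\Pi(dQ\mid D),\qquad L_N=\frac1N\sum_{i=1}^N\big\|\hat f_{i,T+1}-f^{oracle}_{i,T+1}\big\|_1 .$$

### 2.3 Nonparametric Bayesian Prior

Let $\nu$ denote both the product of $d$ standard Cauchy distributions and its density. With $p=dP/d\nu$, define the *roughness* of a population by

$$\mathcal R_k(Q)=\mathbb E_Q\Big(\int p^2\,d\nu\Big)^{k+1},$$

which is infinite unless $P$ has a density almost surely. For $T\ge3$, set $K=\lfloor(T-1)/2\rfloor$ and $\mathcal R=\mathcal R_K$.

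Let $J$ be the largest power of two not exceeding $N^{1/(20T)}$. Split $\mathbb R^d$ into $J$ rectangles of $\nu$-mass $1/J$ by bisecting the coordinates in turn at Cauchy quantiles, and split $\mathbb R^{d_c}$ in the same way. A *histogram* is a distribution whose $\nu$-density is constant on these cells. Let $G_0$ be the law of the histogram with cell probabilities $(1-1/N)\theta+1/(NJ)$, where $\theta$ is uniform on the simplex.

Individuals whose $c_i$ lies in cell $\ell$ draw $P_i$ from a distribution $Q^\ell$. If there are $N_\ell$ such individuals, the prior makes the $Q^\ell$ independent with

$$\Pi(dQ^\ell)\ \propto\ \exp\big\{-N^{-1/20}N_\ell\,\mathcal R(Q^\ell)\big\}\ \mathrm{DP}(dQ^\ell;1,G_0),\tag{3}$$

where $\mathrm{DP}(\cdot\,;1,G_0)$ is the Dirichlet process with scale parameter one. The tuning constants are chosen for convenience. For the theory only, I turn $(Q^\ell)$ into a population by giving $c$ its true marginal distribution.

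## 3 Theoretical Properties

### 3.1 Identification

The law $M_k(Q)$ determines the mean of every function in the linear space

$$V_k=\Big\{(c,P)\mapsto\int h(c,e_{1:k})\,P^{\otimes k}(de_{1:k}):\ h\text{ bounded and measurable}\Big\}.$$

These spaces increase with $k$, and $V_kV_l\subset V_{k+l}$.

**Definition 1.** A population $Q$ is *$k$-complete* if $V_k$ is dense in $L_2(Q)$. Equivalently, the only $g\in L_2(Q)$ with $\mathbb E[g(c,P)\mid c,e_{1:k}]=0$ is $g=0$.

**Theorem 2 (Identification: General Model).** *Let $k\ge1$.*

1. *For a likelihood $\mathcal S$, the following are equivalent.*

   *(a) Among mixtures over $\mathcal S$, the law of $e_{1:k}$ determines the conditional law of $e_{k+1}$.*

   *(b) Among mixtures over $\mathcal S$, the law of $e_{1:k}$ determines the mixing distribution.*

   *(c) Every population with $P\in\mathcal S$ almost surely is $k$-complete.*

2. *If $Q_0$ is $k$-complete and $Q$ is any population with $M_{2k+2}(Q)=M_{2k+2}(Q_0)$, then $Q=Q_0$.*

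3. *If $Q_0$ is $k$-complete and $\mathcal R_k(Q_0)<\infty$, then $Q_0$ is the unique minimizer of $\mathcal R_k$ among all populations with $M_{2k+1}(Q)=M_{2k+1}(Q_0)$.*

Call $\mathcal S$ *$k$-identified* when the conditions in part 1 hold. Suppose some forecaster who knows $\mathcal S$ converges to the oracle from $k$ periods under every mixing distribution. Then (a) must hold, because two mixtures that generate the same data must have the same oracle. So completeness holds whenever the problem with a known likelihood is solvable.

Part 3 explains the tilt in (3). With $2k+1$ periods other populations may fit the data, but all of them are rougher than the truth.

Any $r$ distinct distributions form an $(r-1)$-identified likelihood (Vandermeulen and Scott, 2019). An exponential family is $k$-identified once its sufficient statistic for $k$ periods has a Lebesgue density, by uniqueness of Laplace transforms. The next result covers (1) and its extension to random coefficients. Regressors $\tilde w_t\in\mathbb R^{d-1}$ with heterogeneous coefficients are treated as extra coordinates of the outcome, and are absent when $d=1$.

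**Theorem 3 (Identification: Random Coefficients with Heteroskedasticity).** *Let $e_t=(\lambda'w_t+\sigma v_t,\ \tilde w_t)$ with $w_t=(1,\tilde w_t')'$ and $\sigma>0$. Suppose that, conditional on almost every $c$:*

1. *$(\lambda,\sigma)$, $(v_t)$ and $(\tilde w_t)$ are mutually independent;*
2. *the $v_t$ are i.i.d. and nondegenerate, and the $\tilde w_t$ are i.i.d. with a support that has an interior point;*
3. *$\mathbb E[\exp(a\|\lambda\|)+\sigma^a\mid c]<\infty$ for some $a>0$.*

*Then the population is 2-complete. In particular, six periods identify it among all populations.*

The shocks need no moments, and their characteristic function may vanish on intervals. The dependence between $\lambda$ and $\sigma$ is unrestricted. The number of periods does not grow with the number of random coefficients.

**Extension: Heterogeneous Dynamics.** The common linear dynamics in (2) can also be removed. Fix the initial value $y_0\in\mathbb R$, and let each individual follow a Markov chain with its own continuous transition density $q$. A *Markov population* is a law of $q$ under which, on each compact set, $q$ lies almost surely between two positive constants. Let $U_r(y)$ be the span of the functions

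$$q\mapsto q(y_0,y_1)\,q(y_1,y_2)\cdots q(y_{r-1},y),\qquad y_1,\dots,y_{r-1}\in\mathbb R .$$

**Theorem 4 (Identification: Markov Populations).** *Let $Q_0$ be a Markov population such that $U_r(y)$ is dense in $L_2(Q_0)$ for every $y$. Any Markov population with the same law of $y_{1:2r+3}$ gives the whole process the same law. The condition holds with $r=4$ for Gaussian autoregressions $y_t=\lambda+\rho y_{t-1}+\sigma v_t$ when $(\lambda,\rho,\sigma)$ has any distribution on a compact subset of $\mathbb R\times(-1,1)\times(0,\infty)$.*

The remaining results concern model (2).

### 3.2 Posterior Consistency

Estimation requires a quantitative version of Theorem 2. For $B\ge1$, say that $Q_0$ has an *$(\eta,B)$-approximation of order $k$* if there is a measurable $h$ with $|h|\le B$ such that

$$g_{c,P}(e)=\int h(c,e',e)\,P^{\otimes k}(de')\quad\text{satisfies}\quad \mathbb E_{Q_0}\int\big(p^{\otimes(k+1)}-g_{c,P}\big)^2\,d\nu^{\otimes(k+1)}\le\eta^2 .$$

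In words, $k$ periods provide a nearly unbiased estimate of an individual's density for $k+1$ periods.

**Lemma 5 (Extension Inequality).** *Let $T\ge2k+1$, and let $Q$ and $Q_0$ have finite $\mathcal R_k$. Put $\epsilon=\|M_T(Q)-M_T(Q_0)\|_1$. If $Q_0$ has an $(\eta,B)$-approximation of order $k$, then*

$$\|M_{T+1}(Q)-M_{T+1}(Q_0)\|_1\le\eta+B\epsilon+\big\{\eta^2+3B^2\epsilon+\mathcal R_k(Q)-\mathcal R_k(Q_0)\big\}^{1/2},\tag{4}$$

*and the term in braces is nonnegative. If $Q_0$ is $k$-complete, such an approximation exists for every $\eta>0$ with some finite $B$.*

Inequality (4) turns a good fit over the observed periods into a good fit over one more. It assumes no structure on $Q$. The function $h$ depends on the unknown likelihood, but it appears only in the analysis.

**Assumption 6 (Regularity).**

1. $\mathcal R(Q_0)<\infty$.
2. $\|\hat\beta-\beta_0\|=O_p(N^{-1/2})$, and $\mathbb E\|x_{it}\|<\infty$ for $t\le T$.

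In model (1), the first condition holds if the shock density $f_v$ satisfies $\int(1+v^2)f_v^2\,dv<\infty$ and $(1+\lambda^2+\sigma^2)/\sigma$ has a finite moment of order $K+1$.

**Theorem 7 (Posterior Consistency).** *Suppose Assumption 6 holds, $Q_0$ is $k$-complete, and $T\ge2k+1$. Then, as $N\to\infty$,*

$$\int\|M_{T+1}(Q)-M_{T+1}(Q_0)\|_1\,\Pi(dQ\mid D)\to0\qquad\text{and}\qquad\Pi(U\mid D)\to1$$

*in probability, for every weak neighborhood $U$ of $Q_0$.*

### 3.3 Density Forecasts

**Theorem 8 (Density Forecasts: General Model).** *Suppose Assumption 6 holds. If $Q_0$ is $k$-complete and $T\ge2k+1$, then $L_N\to0$ in probability. In particular, this is so when $P_i$ belongs almost surely to some $k$-identified likelihood.*

*Without completeness, $L_N\le4\eta_*+o_p(1)$, where $\eta_*$ is the infimum of $\eta$ over all approximations of order $K$.*

The two thresholds cannot be lowered, even without regressors or conditioning variables.

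**Theorem 9 (Necessary Number of Periods).** *Let $k\ge1$.*

1. *If $T\le2k$, there are two populations with bounded $p$, each carried by a $k$-identified likelihood, such that no predictor has $L_N\to0$ in probability under both.*
2. *If $T=2k+1$, there is a population carried by a $k$-identified likelihood that has the same $M_T$ as another population but a different oracle forecast.*

By Theorems 3 and 8, five periods suffice in model (1). With smooth shocks there is also a rate.

**Assumption 10 (Smooth Shocks).** Let $d=1$ and $e_{it}=\lambda_i+\sigma_iv_{it}$. For some $L>1$ and $\alpha\in(0,1]$:

1. $|\lambda_i|\le L$, $1/L\le\sigma_i\le L$, and $\|c_i\|\le L$.
2. The laws of $(\lambda_i,\sigma_i)$ given $c_i=c$ and given $c_i=c'$ are within $L\|c-c'\|^\alpha$ in the first Wasserstein distance.
3. The $v_{it}$ are i.i.d., independent of $(c_i,\lambda_i,\sigma_i)$, and distributed as $Z+\xi$. Here $Z$ is standard normal, $\xi$ is independent of $Z$, and $\mathbb E\exp(\xi^2/L^2)\le2$.

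The distribution of $\xi$ is otherwise arbitrary. After rescaling, condition 3 includes every finite mixture of normals.

**Theorem 11 (Density Forecasts: Polynomial Rate).** *Let $T\ge5$, and suppose Assumptions 6(2) and 10 hold. There is $\gamma>0$, depending only on $(T,L,\alpha,d_c)$, such that*

$$L_N=O_p(N^{-\gamma})\qquad\text{and}\qquad\frac1N\sum_{i=1}^ND_{KL}\big(f^{oracle}_{i,T+1}\,\big\|\,\hat f_{i,T+1}\big)=O_p(N^{-\gamma}).$$

The second quantity is the expected shortfall of the log predictive score from that of the oracle, given $D$.

## 4 Conclusion

A short panel can reveal its own likelihood. If $k$ periods suffice for oracle forecasts when the likelihood is known, then $2k+1$ suffice when it is not, under Assumption 6, and one prior serves for every case. This covers heteroskedastic dynamic panels with unknown shocks and effects that are correlated with initial conditions.

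Some questions remain. The thresholds are sharp over all $k$-identified likelihoods, but a particular class may need fewer periods. The exponent in Theorem 11 is small and is not claimed to be optimal. Estimation under the heterogeneous dynamics of Theorem 4 is not treated.

## Appendix: Proofs

Below, $C$ and $\kappa$ denote large and small positive constants that may change from line to line. I use two elementary inequalities. For joint laws $\mu$ and $\mu'$ whose first coordinate is $z$,

$$\int\|\mu(\cdot\mid z)-\mu'(\cdot\mid z)\|_1\,\mu(dz)\le2\|\mu-\mu'\|_1.\tag{A.1}$$

For densities with $f\le Ag$,

$$D_{KL}(f\,\|\,g)\le(1+\log A)\,\|f-g\|_1.\tag{A.2}$$

The first is the triangle inequality. For the second, write $f\log(f/g)=(f-g)\log(f/g)+g\log(f/g)$ on $\{f>g\}$ and use $g\log(f/g)\le f-g$.

### A.1 Identification

**Proof of Theorem 2(1).** Clearly (b) implies (a). Let $\mathcal N$ be the set of finite signed measures $\mu$ on $\mathcal S$ with $\int P^{\otimes k}\mu(dP)=0$. The positive and negative parts of such a $\mu$ have equal mass, so (b) is equivalent to $\mathcal N=\{0\}$.

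Assume (a) and let $\mu\in\mathcal N$. Applying (a) to the normalized positive and negative parts gives $\int P^{\otimes(k+1)}d\mu=0$. Hence $P(A)\mu(dP)\in\mathcal N$ for every Borel set $A$. By iteration, $\mu$ annihilates all products $P(A_1)\cdots P(A_n)$. The monotone class theorem gives $\mu=0$, which proves (b).

Assume (b), and let $g\in L_2(Q)$ be orthogonal to $V_k$, where $P\in\mathcal S$ almost surely under $Q$. For each Borel set $A$, the $P$-marginal of $\mathbf 1(c\in A)\,g\,dQ$ lies in $\mathcal N$ and so vanishes. Thus $g=0$, which proves (c).

Assume (c), and let the mixing distributions $G$ and $G'$ give the same law of $e_{1:k}$. Take $c$ constant and $Q=(G+G')/2$. The bounded function $d(G-G')/dQ$ is orthogonal to $V_k$, so $G=G'$. This proves (b). ∎

**Proof of Theorem 2(2).** Let $W$ be the closure of $V_k$ in $L_2(Q+Q_0)$. Given $f\in V_{k+1}$, choose $g_n\in V_k$ with $g_n\to f$ in $L_2(Q_0)$. Since $(f-g_n)^2\in V_{2k+2}$,

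$$\mathbb E_Q(f-g_n)^2=\mathbb E_{Q_0}(f-g_n)^2\to0 .$$

Therefore $V_{k+1}\subset W$.

Multiplication by an element of $V_1$ is continuous on $L_2(Q+Q_0)$ and maps $V_k$ into $V_{k+1}$, so it maps $W$ into $W$. It follows that $W$ contains the algebra generated by $V_1$. This algebra contains the constants and generates the Borel $\sigma$-field, so $W=L_2(Q+Q_0)$. The functionals $\mathbb E_Q$ and $\mathbb E_{Q_0}$ are continuous on this space and agree on $V_k$. Hence $Q=Q_0$. ∎

**Proof of Lemma 5.** Write $\|\cdot\|$ for the norm of $L_2(\nu^{\otimes(k+1)})$. Then

$$\|p^{\otimes(k+1)}-g\|^2=\Big(\int p^2d\nu\Big)^{k+1}-2\int h\,dP^{\otimes(2k+1)}+\|g\|^2 .$$

The last term is the $P^{\otimes2k}$-integral of $\int h(c,e',e)h(c,e'',e)\,\nu^{\otimes(k+1)}(de)$. So the last two terms together are the integral of a function of $c$ and $2k+1\le T$ errors, bounded by $3B^2$. Comparing expectations under $Q$ and $Q_0$,

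$$0\le\mathbb E_Q\|p^{\otimes(k+1)}-g\|^2\le\eta^2+3B^2\epsilon+\mathcal R_k(Q)-\mathcal R_k(Q_0).\tag{A.3}$$

Now let $|\psi|\le1$. Split the $T+1$ errors into a block $e$ of length $k+1$ and a block $\bar e$ of length $T-k$. Then

$$\int\psi\,dM_{T+1}(Q)=\mathbb E_Q\iint\psi(c,e,\bar e)\,p^{\otimes(k+1)}(e)\,\nu^{\otimes(k+1)}(de)\,P^{\otimes(T-k)}(d\bar e).$$

Replacing $p^{\otimes(k+1)}$ by $g$ changes this by at most the square root of the bound in (A.3). Under $Q_0$ the change is at most $\eta$. After the replacement, the expression is the expectation of

$$\int\psi(c,e,\bar e)\,h(c,e',e)\,\nu^{\otimes(k+1)}(de).$$

This function is bounded by $B$ and involves only $c$ and the $T$ errors $(e',\bar e)$. Its expectations under $Q$ and $Q_0$ therefore differ by at most $B\epsilon$, which proves (4).

Finally, $\mathcal R_k(Q_0)<\infty$ says that $p^{\otimes(k+1)}$ belongs to $L_2(Q_0\otimes\nu^{\otimes(k+1)})$. Under $k$-completeness, finite sums $\sum_jg_j(c,P)u_j(e)$ with $g_j\in V_k$ and $u_j$ bounded are dense in that space. Each such sum has the required form. ∎

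**Proof of Theorem 2(3).** Suppose $M_{2k+1}(Q)=M_{2k+1}(Q_0)$ and $\mathcal R_k(Q)\le\mathcal R_k(Q_0)$. Lemma 5 with $\epsilon=0$ gives $\|M_{2k+2}(Q)-M_{2k+2}(Q_0)\|_1\le2\eta$ for every $\eta>0$. Part 2 then gives $Q=Q_0$. ∎

**Proof of Theorem 3.** Let $g\in L_2(Q_0)$ satisfy $\mathbb E[g\mid c,e_1,e_2]=0$, and condition on $c$ outside a null set. Let $\mu$ be $g$ times the conditional law of $(\lambda,\sigma)$. We must show that $\mu=0$. By the Cauchy–Schwarz inequality,

$$\int\big(e^{a\|\lambda\|/2}+\sigma^{a/2}\big)\,d|\mu|<\infty .$$

Let $\varphi$ be the characteristic function of $v_t$. For all $t_1,t_2$,

$$\int e^{\mathrm i\lambda'(t_1w_1+t_2w_2)}\,\varphi(\sigma t_1)\,\varphi(\sigma t_2)\,\mu(d\lambda,d\sigma)=0.\tag{A.4}$$

This holds for almost every $(w_1,w_2)$, and by continuity on their whole support.

For $z\in\mathbb R^d$ and $n\ge0$, define a signed measure in $\sigma$ by $\mu_{n,z}(d\sigma)=\int(\lambda'z)^n\mu(d\lambda,d\sigma)$. I show by induction on $n$ that all these measures vanish. Suppose this is known for all orders below $n$.

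**1. Removing the coefficients.** Fix $z$ and $t\ne0$. Choose $w_1$ with $\tilde w_1$ interior to the support, and put

$$t_1=t,\qquad t_2=-t+\delta z_1,\qquad w_2=(\delta z-tw_1)/t_2 .$$

The first coordinate of $w_2$ is one, and $w_2\to w_1$ as $\delta\to0$. Thus (A.4) applies for small $\delta$, with $t_1w_1+t_2w_2=\delta z$.

Expand $e^{\mathrm i\delta\lambda'z}$ to order $n$. The terms of lower order integrate to zero against every bounded function of $\sigma$, and the remainder contributes $O(|\delta|^{n+1})$. Divide by $\delta^n$ and let $\delta\to0$ to obtain

$$\int|\varphi(\sigma t)|^2\,\mu_{n,z}(d\sigma)=0 .$$

By continuity this also holds at $t=0$.

**2. Removing the scale.** Put $\tilde v=v_1-v_2$. The last display says that the image of $\mu_{n,z}\otimes\mathrm{law}(\tilde v)$ under $(\sigma,\tilde v)\mapsto\sigma\tilde v$ has zero Fourier transform, so it is the zero measure. Integrating $|x|^{\mathrm is}\mathbf 1(x\neq0)$ against it gives

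$$\int\sigma^{\mathrm is}\mu_{n,z}(d\sigma)\cdot\mathbb E\big[|\tilde v|^{\mathrm is}\mathbf 1(\tilde v\ne0)\big]=0,\qquad s\in\mathbb R .$$

The second factor is nonzero near $s=0$, because $v_t$ is nondegenerate.

The function $\zeta\mapsto\int\sigma^\zeta\,d\mu_{n,z}$ is analytic in the strip $0<\operatorname{Re}\zeta<a/4$ and continuous on its closure. It vanishes on a segment of the boundary, so it vanishes identically by Schwarz reflection. Fourier uniqueness in $\log\sigma$ gives $\mu_{n,z}=0$, completing the induction.

For every Borel set $A$, the measure $\mu(\cdot\times A)$ now has an exponential moment and all its moments are zero. Hence $\mu=0$. ∎

**Proof of Theorem 4.** Let $Q$ be the competing Markov population. The density of $y_{1:n}$ is the mean of $\prod_tq(y_{t-1},y_t)$ and is continuous. So these means agree under $Q$ and $Q_0$ for every path of length at most $2r+3$.

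Let $W(y)$ be the closure of $U_r(y)$ in $L_2(Q+Q_0)$. For $f\in U_{r+1}(y)$ and $g\in U_r(y)$, the function

$$(f-g)\,q(y,y_0)\,(f-g)$$

is a combination of paths that go from $y_0$ to $y$, return to $y_0$, and go to $y$ again. Their length is at most $2r+3$, so this function has the same mean under $Q$ and $Q_0$.

Since $q(y,y_0)$ is bounded above and below, approximation of $f$ in $L_2(Q_0)$ implies approximation in $L_2(Q)$. Hence $U_{r+1}(y)\subset W(y)$, and multiplication by $q(y,y')$ maps $W(y)$ into $W(y')$. By induction $U_n(y)\subset W(y)$ for every $n\ge r$. The two expectations agree on $W(y)$, so all path densities agree.

For the Gaussian autoregression, fix $y_4=y$. The path density is a positive bounded function of the parameters times $\exp(\theta'S)$, where

$$\theta=\sigma^{-2}\Big(-\tfrac{1+\rho^2}2,\ \rho,\ \lambda(1-\rho)\Big),\qquad S=\Big(\sum_{t=1}^3y_t^2,\ \sum_{t=1}^4y_{t-1}y_t,\ \sum_{t=1}^3y_t\Big).$$

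The map to $\theta$ is injective for $|\rho|<1$. The Jacobian determinant of $S$ in $y_{1:3}$ has quadratic part $2(y_1-y_3)(y_1+y_3-y_2)$, so the range of $S$ has an interior point. By uniqueness of Laplace transforms, only the zero function is orthogonal to $U_4(y)$. ∎

### A.2 Posterior Consistency

Let $M^J$ be the histogram version of $M_{T+1}(Q_0)$. Under $M^J$, $c$ has its true law. Given $c$ in cell $\ell$, the cells of $e_{1:T+1}$ have their true joint probabilities given $\ell$, and the errors follow $\nu$ within cells. Put

$$b_J=\|M^J-M_{T+1}(Q_0)\|_1 .$$

The partitions are nested and generate the Borel sets, so $b_J\to0$ by martingale convergence.

Let $z_i$ and $\hat z_i$ be the cells of $(c_i,e_{i,1:T})$ and $(c_i,\hat e_{i,1:T})$. Let $\pi_0$ be the law of $z_i$, and $\pi_Q$ its counterpart under $Q$. Let $\tilde\pi$ and $\hat\pi$ be the empirical laws of the $z_i$ and the $\hat z_i$. Define

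$$\delta_N=\|\tilde\pi-\pi_0\|_1+\frac2N\sum_i\mathbf 1(\hat z_i\ne z_i)\ \ge\ \|\hat\pi-\pi_0\|_1 ,$$

and write $\mathbb E_\Pi$ for posterior expectation.

**Lemma 12.** *Under Assumption 6, $\delta_N=O_p(N^{-7/60})$, and*

$$\mathbb E_\Pi\|M_T(Q)-M_T(Q_0)\|_1\le b_J+O_p(N^{-1/40}),\qquad\mathbb E_\Pi\mathcal R(Q)\le\mathcal R(Q_0)+O_p(N^{-1/20}).$$

**Proof.** Since $T\ge3$, we have $J\le N^{1/60}$, $J^{K+1}\le N^{1/30}$ and $J^{T+2}\le N^{1/12}$.

**1. Cell frequencies.** First, $\mathbb E\|\tilde\pi-\pi_0\|_1\le(J^{T+1}/N)^{1/2}$. Next, the fraction of individuals with $\max_t\|\hat e_{it}-e_{it}\|>N^{-1/4}$ is $O_p(N^{-1/4})$ by Assumption 6(2).

Any other individual with $\hat z_i\ne z_i$ has an error within $N^{-1/4}$ of a cell boundary. The boundaries lie in at most $J$ coordinate hyperplanes, so this neighborhood has $\nu$-mass at most $JN^{-1/4}$. The marginal $\nu$-density of $e_{it}$ is square integrable by Assumption 6(1). The neighborhood therefore has probability at most $CJ^{1/2}N^{-1/8}\le CN^{-7/60}$, which proves the first claim.

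**2. Variational bound.** Let $\Pi_0$ be the prior (3) without the tilt, and let $\tau=N^{-1/20}$. Define

$$\Lambda(Q)=\sum_\ell\frac{N_\ell}N D_{KL}\big(\hat\pi(\cdot\mid\ell)\,\|\,\pi_Q(\cdot\mid\ell)\big),\qquad\hat{\mathcal R}(Q)=\sum_\ell\frac{N_\ell}N\mathcal R(Q^\ell).$$

The posterior is proportional to $\exp\{-N(\Lambda+\tau\hat{\mathcal R})\}\,d\Pi_0$. Its KL divergence from $\Pi_0$ is nonnegative, so for any event $E$,

$$\mathbb E_\Pi[\Lambda+\tau\hat{\mathcal R}]\le-\frac1N\log\int e^{-N(\Lambda+\tau\hat{\mathcal R})}d\Pi_0\le\sup_E\,[\Lambda+\tau\hat{\mathcal R}]+\frac1N\log\frac1{\Pi_0(E)}.\tag{A.5}$$

**3. Prior mass.** Fix a cell $\ell$ of positive probability, and let $\theta$ be the vector of cell probabilities of $P$. By Carathéodory's theorem, a distribution with $n=J^T+2$ atoms $\theta_j$ and weights $\omega_j$ matches the true conditional means of $\theta^{\otimes T}$ and $(J\|\theta\|_2^2)^{K+1}$.

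Use the stick-breaking representation of $Q^\ell$. For $j\le n$, require that its $j$th weight be at least $(1-1/N)\omega_j$. Require also that the uniform vector generating its $j$th atom be at least $(1-1/N)\theta_j$ in every coordinate.

Each requirement on an atom has probability $N^{-(J-1)}$. The first $n$ weights have joint density at least one on $\{u\ge0:\sum u_j\le1\}$, so the requirements on the weights have probability at least $N^{-n}/n!$. Let $E$ be the event that all requirements hold for all such $\ell$. Then

$$\log\frac1{\Pi_0(E)}\le CJ^{T+2}\log N .$$

On $E$, a draw from $Q^\ell$ can be coupled with a draw from $\sum_j\omega_j\delta_{\theta_j}$ so that, with probability at least $1-1/N$, their cell vectors differ by at most $4/N$ in $\ell_1$. Hence $\|\pi_Q(\cdot\mid\ell)-\pi_0(\cdot\mid\ell)\|_1\le C/N$. Every entry of $\pi_Q(\cdot\mid\ell)$ is at least $(NJ)^{-T}$, so (A.1) and (A.2) give

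$$\Lambda\le C(\delta_N+1/N)\log N\quad\text{on }E.$$

The function $(J\|\theta\|_2^2)^{K+1}$ and its Lipschitz constant on the simplex are at most $CJ^{K+1}$. Also $J\|\theta\|_2^2\le\int p^2d\nu$ by Jensen's inequality. The same coupling therefore gives

$$\hat{\mathcal R}\le\mathcal R(Q_0)+CJ^{K+1}(\delta_N+1/N)\quad\text{on }E.$$

**4. Conclusion.** Substituting in (A.5) and using $\tau J^{K+1}\le1$,

$$\mathbb E_\Pi[\Lambda+\tau\hat{\mathcal R}]\le\tau\mathcal R(Q_0)+O_p(N^{-1/10}).$$

Both terms on the left are nonnegative. Thus $\mathbb E_\Pi\Lambda=O_p(N^{-1/20})$ and $\mathbb E_\Pi\hat{\mathcal R}\le\mathcal R(Q_0)+O_p(N^{-1/20})$. Since $|\hat{\mathcal R}-\mathcal R|\le J^{K+1}\delta_N=O_p(N^{-1/12})$, the roughness bound follows.

By Pinsker's inequality, $\|\pi_Q-\pi_0\|_1\le2\delta_N+\sqrt{2\Lambda}$. Finally, $\|M_T(Q)-M_T(Q_0)\|_1\le\|\pi_Q-\pi_0\|_1+b_J$. ∎

**Proof of Theorem 7.** Take the posterior expectation of (4) at order $K$, and apply Jensen's inequality and Lemma 12. For every $(\eta,B)$-approximation of order $K$,

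$$\mathbb E_\Pi\|M_{T+1}(Q)-M_{T+1}(Q_0)\|_1\le2\eta+B\cdot O_p\big(b_J^{1/2}+N^{-1/80}\big),\tag{A.6}$$

where the $O_p$ term does not depend on $(\eta,B)$. Since $k\le K$, the population $Q_0$ is $K$-complete, so $\eta$ can be taken arbitrarily small. This proves the first claim.

For the second claim, it suffices to show that $\|M_{T+1}(Q_n)-M_{T+1}(Q_0)\|_1\to0$ implies $Q_n\to Q_0$ weakly. The laws of $c$ and the mean measures $\mathbb E_{Q_n}P$ converge, so $(Q_n)$ is tight. Testing against bounded continuous functions shows that every limit point has the same $M_{T+1}$ as $Q_0$. Since $T+1\ge2k+2$, it equals $Q_0$ by Theorem 2(2). ∎

### A.3 Density Forecasts

**Proof of Theorem 8.** For a posterior draw $Q$, the forecast $f_Q$ is a histogram that depends on the history only through its cell. The same is true of the conditional density $f^J$ under $M^J$.

Each histogram is a mixture of products of unimodal densities bounded by $J$. Translating it by $\Delta$ therefore changes it by at most $CJ\|\Delta\|$ in $L_1$. With $\Delta_i=(\hat\beta-\beta_0)'x_{iT}$, the error of the forecast based on $Q$ for individual $i$ is at most

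$$CJ\|\Delta_i\|+2\cdot\mathbf 1(\hat z_i\ne z_i)+\|f_Q(\cdot\mid z_i)-f^J(\cdot\mid z_i)\|_1+\|f^J(\cdot\mid z_i)-f_{Q_0}(\cdot\mid c_i,e_{i,1:T})\|_1 .$$

Average over $i$. The first two terms contribute $O_p(JN^{-1/2})+\delta_N$. In the third, replace $\tilde\pi$ by $\pi_0$ and use (A.1). This bounds it by $2\delta_N+2\|M_{T+1}(Q)-M^J\|_1$ for all $Q$ simultaneously. The fourth term does not involve $Q$, and has expectation at most $2b_J$ by (A.1). By convexity of the norm,

$$L_N\le2\,\mathbb E_\Pi\|M_{T+1}(Q)-M_{T+1}(Q_0)\|_1+O_p(b_J+N^{-1/10}).$$

Inequality (A.6) did not use completeness. Combining the two bounds gives

$$L_N\le4\eta+B\cdot O_p\big(b_J^{1/2}+N^{-1/80}\big).\tag{A.7}$$

Hence $L_N\le4\eta_*+o_p(1)$. Under $k$-completeness with $k\le K$, Lemma 5 gives $\eta_*=0$. ∎

**Proof of Theorem 9.** Let $\nu_+$ and $\nu_-$ be $\nu$ conditioned on the sign of the first coordinate. Put $n=T+1$ and

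$$P_j=\frac jn\,\nu_++\Big(1-\frac jn\Big)\nu_-,\qquad j=0,\dots,n .$$

Let $Q_{even}$ and $Q_{odd}$ give mass $2^{1-n}\binom nj$ to $P_j$ for even and odd $j$, respectively.

An $n$th difference annihilates polynomials of degree below $n$, but not $j^n$. So the two populations have the same $M_T$ and different $M_{T+1}$. Their data have the same law, while the average distance between their oracles tends to a positive constant. By the triangle inequality, no predictor converges to both oracles.

Any $k+1$ of the $P_j$ form a $k$-identified likelihood, because $k$ periods reveal the first $k$ moments of $j/n$ and the Vandermonde matrix is invertible. If $T\le2k$, both populations have at most $k+1$ atoms. If $T=2k+1$, then $Q_{odd}$ has $k+1$ atoms. ∎

The rate rests on the following bound for the cost of approximation.

**Lemma 13.** *Under Assumption 10 with $K\ge2$, for every integer $n\ge3$ the population $Q_0$ has a $(Ce^{-\kappa n},C^n)$-approximation of order $K$. The constants depend only on $L$ and $T$.*

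**Proof.** I approximate the target by a polynomial in $(\lambda,\sigma)$, and then estimate each monomial without bias from two periods. Powers of $\lambda$ are costly to estimate, but only $n/\log n$ of them are needed.

**1. Polynomial approximation.** Let $\phi$ be the standard normal density. The shock density $f_v(z)=\mathbb E\phi(z-\xi)$ is entire, with

$$|f_v(x+\mathrm iy)|\le e^{y^2/2}f_v(x)\le C\exp(y^2/2-\kappa x^2).$$

Let $\Omega\subset\mathbb C$ be a sufficiently thin filled ellipse with foci $1/L$ and $L$. For real $x$, complex $\lambda$ and $\sigma\in\Omega$, it follows that

$$\big|f_v\big((x-\lambda)/\sigma\big)\big|\le C\exp(-\kappa x^2+C|\lambda|^2).\tag{A.8}$$

The target $p^{\otimes(K+1)}(e)$ equals

$$H_e(\lambda,\sigma)=\prod_{t=1}^{K+1}\frac{f_v\big((e_t-\lambda)/\sigma\big)}{\sigma\,\nu(e_t)} .$$

By (A.8), $|H_e|\le C\exp(C|\lambda|^2)$ on $\mathbb C\times\Omega$, uniformly in $e$. Cauchy's estimate on the circle of radius $\sqrt r$ bounds the coefficient of $\lambda^r$ by $C(C/r)^{r/2}$.

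Truncate the series in $\lambda$ at $r_n=\lfloor n/\log n\rfloor$. Since $r_n\log r_n\sim n$, the error on $|\lambda|\le L$ is at most $Ce^{-\kappa n}$. Each remaining coefficient is analytic on $\Omega$, so its Chebyshev coefficients on $[1/L,L]$ decay geometrically. Truncating these expansions at degree $n$ yields

$$\Big|H_e(\lambda,\sigma)-\sum_{r\le r_n,\ s\le n}a_{rs}(e)\lambda^r\sigma^s\Big|\le Ce^{-\kappa n},\qquad\sum_{r,s}|a_{rs}(e)|\le C^n,\tag{A.9}$$

on $[-L,L]\times[1/L,L]$. The $a_{rs}$ are real and measurable in $e$.

**2. Unbiased estimates of monomials.** In this step, $\|\cdot\|_m$ is the $L_m$-norm over the shocks, with $(\lambda,\sigma)$ fixed. Let $\tilde v=v_1-v_2$, $m_s=\mathbb E|\tilde v|^s$, and $W_s=|\tilde v|^s/m_s$.

For $s\ge1$, Jensen's inequality gives $m_s\ge\mathbb E|\sqrt2Z|^s\ge(\kappa s)^{s/2}$. Since $\tilde v$ is sub-Gaussian, $\|W_s\|_4\le C^s$.

Put $\mu_{js}=\mathbb E[v_1^jW_s]$, so that $\mu_{0s}=1$. Apply Jensen's inequality under the probability weight $W_s$, and then the Cauchy–Schwarz inequality. For $1\le j\le n$ and $s\le2n$,

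$$|\mu_{js}|\le\big(\mathbb E\,|v_1|^{jn}W_s\big)^{1/n}\le\|W_s\|_2^{1/n}\,\|v_1\|_{2jn}^{\,j}\le(C_1n)^j .$$

For two errors $e_t'=\lambda+\sigma v_t$, the binomial theorem gives

$$\mathbb E\Big[\frac{(e_1')^r|e_1'-e_2'|^s}{m_s}\ \Big|\ \lambda,\sigma\Big]=\sum_{j=0}^r\binom rj\mu_{js}\,\lambda^{r-j}\sigma^{s+j}.$$

For $r\le n$ and $r+s\le2n$, define recursively

$$u_{rs}=\frac{(e_1')^r|e_1'-e_2'|^s}{m_s}-\sum_{j=1}^r\binom rj\mu_{js}\,u_{r-j,\,s+j}.$$

Then $\mathbb E[u_{rs}\mid\lambda,\sigma]=\lambda^r\sigma^s$.

After enlarging $C_1$, the first term in the recursion has $L_2$-norm at most $C_2^n(C_1n)^r$. Also $\binom rj|\mu_{js}|\le(C_1n^2)^j$. Induction on $r$, using $\sum_{j\ge1}3^{-j}=1/2$, gives

$$\|u_{rs}\|_2\le2C_2^n\,(3C_1n^2)^r .$$

For $r\le r_n$, the right side is at most $C^n$.

**3. Truncation.** The function $u_e=\sum a_{rs}(e)u_{rs}$ is unbiased for the polynomial in (A.9). It satisfies $\|u_e\|_2\le C_3^n$ uniformly in $(e,\lambda,\sigma)$. Set $B=C_3^{2n}\exp(n)$ and $h=u_e\mathbf 1(|u_e|\le B)$. The truncation changes the mean by at most $C_3^{2n}/B=\exp(-n)$. Since $K\ge2$, we may regard $h$ as a function of $K$ errors, which proves the lemma. ∎

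**Proof of Theorem 11.** By (A.8), $p$ is uniformly bounded, so Assumption 6(1) holds.

Cauchy's estimate shows that $f_v'$ also has Gaussian decay. Consequently $p$ is uniformly Lipschitz as a function of the Cauchy quantile, and $(\lambda,\sigma)\mapsto P$ is Lipschitz in $\|\cdot\|_1$. For large $J$, the cells that meet $\{\|c\|\le L\}$ have diameter at most $CJ^{-1/d_c}$. Assumption 10(2) then gives

$$b_J\le C\big(J^{-1}+J^{-\alpha/d_c}\big),$$

where the second term is absent if there is no $c$.

By (A.7) and Lemma 13, there is $\kappa_1>0$ such that, simultaneously for all $n\ge3$,

$$L_N\le Ce^{-\kappa n}+C^n\,O_p(N^{-\kappa_1}).$$

Taking $n=\lfloor\kappa_1\log N/(2\log C)\rfloor$ gives $L_N=O_p(N^{-\gamma_1})$ for some $\gamma_1>0$.

For the log score, every histogram drawn from $G_0$ has $\nu$-density at least $1/N$. Thus

$$\hat f_{i,T+1}(y)\ge\nu(y-\hat\beta'x_{iT})/N,\qquad f^{oracle}_{i,T+1}(y)\le C\nu(y-\beta_0'x_{iT}).$$

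The ratio of the oracle density to the feasible density is therefore at most $CN(1+\Delta_i^2)$. By (A.2) and $\log(1+\Delta^2)\le|\Delta|$,

$$\frac1N\sum_iD_{KL}\big(f^{oracle}_{i,T+1}\,\|\,\hat f_{i,T+1}\big)\le(C+\log N)L_N+\frac2N\sum_i|\Delta_i| .$$

The last term is $O_p(N^{-1/2})$. Both claims follow for any positive $\gamma<\min(\gamma_1,1/2)$. ∎
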